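\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\yy{\mathbf y}
\def\PL{\mathrm{PL}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{Antipalindromic sequences:\\ the generating morphisms and the palindromic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the primitive binary morphisms whose language is aperiodic and contains infinitely many antipalindromes. Ambro\v z, Mas\'akov\'a, and Pelantov\'a conjectured that all of them come from two explicit classes. We show that the conjecture is false and that it becomes true when one more class is added. The proof follows return words to bispecial factors under two morphisms at once. It shows that two primitive binary morphisms with the same aperiodic language have conjugate powers, unless the language is built from the blocks $a^ib$ and $ba^i$. We also use antipalindromic morphisms to construct binary palindromic primitive morphic sequences whose palindromic length grows polynomially along a sequence of prefixes. They disprove the morphic version of the class $\PP$ conjecture.

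\medskip
\noindent\textbf{Keywords:} antipalindrome, primitive morphism, return word, bispecial factor, equality set, palindromic length
\end{abstract}

\section*{Introduction}

An antipalindrome is a word over $\{0,1\}$ which does not change when it is read backwards and its letters are exchanged, such as $001011$. We ask which primitive morphisms generate infinitely many antipalindromes. Ambro\v z, Mas\'akov\'a, and Pelantov\'a \cite{AMP} described two classes of such morphisms. The class $\A_1$, which goes back to Labb\'e \cite{La08}, consists of uniform morphisms. The class $\A_2$ is built from the Thue--Morse morphism and contains non-uniform morphisms as well. They conjectured that, up to conjugacy, there are no other examples. They proved this, for the morphism or its square, in two cases: for uniform morphisms, and for morphisms which also generate infinitely many palindromes. They settled the periodic sequences, too. To our knowledge, the general non-uniform case has remained open.

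The conjecture is modelled on a question of Hof, Knill, and Simon \cite{HKS}, who asked whether all palindromic fixed points of primitive morphisms arise from the so-called class $\PP$. For binary morphisms the answer is positive by a result of Tan \cite{Tan}, which Labb\'e and Pelantov\'a \cite{LP} extended to marked morphisms. In both problems one compares a morphism with its mirror image. Antipalindromes bring an extra difficulty: mirroring now exchanges the letters, so the two morphisms may assign images of different lengths to the same letter.

In this paper, we solve the antipalindromic problem. We introduce a third class $\A_3$ and prove that a primitive binary morphism with an aperiodic language is antipalindromic if and only if its square is conjugate to a morphism from $\A_1\cup\A_2\cup\A_3$, see Theorem~\ref{T_main}. The new class cannot be omitted. For instance, the fixed points of
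\begin{equation}\label{E_example}
0\mapsto 011001\,100101\,011001,\qquad 1\mapsto 100101
\end{equation}
are antipalindromic, but no primitive morphism from $\A_1\cup\A_2$ generates their language. Theorem~\ref{T_new} identifies all languages with this property.

We take our method from the work of Dvo\v r\'akov\'a, Medkov\'a, and Pelantov\'a \cite{DMP} on complementary symmetric Rote sequences, which form another antipalindromic family. Building on \cite{MPV}, they computed critical exponents and recurrence functions by carrying a bispecial factor together with its return words through Sturmian morphisms. We carry the same pairs through two arbitrary binary morphisms with a common language. It turns out that some powers of the two morphisms agree on the return words to a bispecial factor. Holub's description of binary equality sets \cite{Ho1,Ho2} then leaves only two possibilities, see Theorem~\ref{T_rigid}. The action of a morphism on bispecial factors is known from \cite{Kl,LP}. The agreement on return words has a precursor in the work of Durand \cite{Du} on morphisms with a common fixed point.

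Antipalindromic morphisms also bear on ordinary palindromes. Labb\'e \cite{La14} refuted the strongest reading of the question of Hof, Knill, and Simon. Afterwards, Harju, Vesti, and Zamboni \cite{HVZ} showed that each primitive morphic sequence of finite defect is generated by two morphisms conjugate to class $\PP$. The corresponding statement for the languages of all palindromic primitive morphic sequences is Version~3 of the class $\PP$ conjecture in \cite{LP}. We disprove it over the binary alphabet, see Theorem~\ref{T_PL}.

Section~\ref{S_prelim} fixes the notation and states the results we quote. Return words to bispecial factors are studied in Section~\ref{S_return} and applied to pairs of morphisms in Section~\ref{S_rigid}. Section~\ref{S_classes} introduces the three classes. The classification is proved in Section~\ref{S_main}, and the counterexamples to the conjecture from \cite{AMP} are described in Section~\ref{S_new}. Section~\ref{S_PL} deals with the palindromic length.

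\section{Preliminaries}\label{S_prelim}

Words are over $\{0,1\}$ unless stated otherwise, and all morphisms are non-erasing. We write $|v|$ for the length of a word $v$, $\varepsilon$ for the empty word, and $\N=\{0,1,2,\ldots\}$. Positions in a word are numbered from $0$. The \emph{reversal} of $v$ is denoted by $R(v)$ or $\overline v$. The morphism $E$ exchanges the letters, and $\Theta=ER$. A word $v$ is a \emph{palindrome} if $R(v)=v$ and an \emph{antipalindrome} if $\Theta(v)=v$. A language or a sequence is \emph{(anti)palindromic} if it contains infinitely many (anti)palindromes.

A morphism $\varphi$ is \emph{uniform} if $|\varphi(0)|=|\varphi(1)|$. It is \emph{primitive} if, for some $n$, every word $\varphi^n(a)$ contains all letters. The \emph{language} $\LL(\varphi)$ of a primitive morphism is the set of factors of the words $\varphi^n(a)$. It is \emph{aperiodic} if it is not the set of factors of a periodic sequence. We call $\varphi$ aperiodic or antipalindromic if its language is so. The set of two-sided sequences whose factors all lie in $\LL(\varphi)$ is denoted by $X_\varphi$, and the dominant eigenvalue of the matrix of $\varphi$ by $\lambda_\varphi$.

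We use the following standard facts, see \cite{Qu}. Every $\yy\in X_\varphi$ is uniformly recurrent and contains all words of $\LL(\varphi)$. Every $v\in\LL(\varphi)$ has a uniform frequency $\rho(v)>0$, which depends only on the language. The letter frequencies form an eigenvector to $\lambda_\varphi>1$, and $|\varphi(v)|/|v|\to\lambda_\varphi$ as $|v|\to\infty$ in $\LL(\varphi)$.

A factor $w$ is \emph{right special} if $w0$ and $w1$ are factors, and \emph{bispecial} if $0w$ and $1w$ are factors as well. An aperiodic language $\LL(\varphi)$ has infinitely many bispecial factors. If $i<j$ are consecutive occurrences of $w$ in $\yy\in X_\varphi$, then $y_i\cdots y_{j-1}$ is a \emph{return word} to $w$. The set of return words to $w$ is finite and does not depend on $\yy$.

If all images of letters under a morphism begin with the same letter, we may move this letter to their ends. Two morphisms are \emph{conjugate}, written $f\sim g$, if one arises from the other by finitely many such moves. Conjugacy is an equivalence compatible with composition, and conjugate primitive morphisms have the same language \cite{HVZ,LP}.

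A binary morphism $f$ is \emph{acyclic} if $f(01)\ne f(10)$. An aperiodic morphism is acyclic. An acyclic morphism $f$ has a unique conjugate $f_R$ whose two images end with distinct letters, and a unique conjugate $f_L$ whose two images begin with distinct letters. There is a unique word $q=q_f$, the \emph{conjugacy word}, such that
\begin{equation}\label{E_conj}
f_R(v)\,q=q\,f_L(v)\qquad\text{for every word } v,
\end{equation}
see \cite{AMP,LP}. The morphism $f_R$ is injective and $(f^n)_R=(f_R)^n$. If $x$ is the longest common prefix and $y$ the longest common suffix of $f(01)$ and $f(10)$, then
\begin{equation}\label{E_q}
|q_f|=|x|+|y|.
\end{equation}
Indeed, this holds for $f_R$, and moving a letter does not change the right-hand side.

We need two deeper results. For a two-sided sequence $\yy$, we index $\varphi(\yy)$ so that $\varphi(y_0)$ starts at position $0$. The position $c_i$ at which $\varphi(y_i)$ starts is a \emph{cutting point} of $\varphi(\yy)$.

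\begin{thm}[Moss\'e \cite{Mo}, see also \cite{BSTY}]\label{T_Mosse}
Let $\varphi$ be an aperiodic primitive morphism. There is $K\ge1$ with the following property. Let $\yy,\yy'\in X_\varphi$, and let the factor of $\varphi(\yy)$ on the positions $[s-K,s+K)$ be equal to the factor of $\varphi(\yy')$ on $[s'-K,s'+K)$. If $s$ is a cutting point of $\varphi(\yy)$, then $s'$ is a cutting point of $\varphi(\yy')$.
\end{thm}

\begin{thm}[Holub \cite{Ho1,Ho2}]\label{T_Holub}
Let $f\neq g$ be injective morphisms defined on $\{0,1\}^*$. If the equality set $\{v: f(v)=g(v)\}$ contains two non-commuting words, then it equals $\{a^ib,ba^i\}^*$, where $\{a,b\}=\{0,1\}$ and $i\ge1$.
\end{thm}

\section{Return words to bispecial factors of binary morphisms}\label{S_return}

In this section, $\varphi$ is a primitive acyclic binary morphism with $\varphi=\varphi_R$. We write $q=q_\varphi$, $\lambda=\lambda_\varphi$, and
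$$\Phi(w)=\varphi(w)\,q .$$
For the elementary Sturmian morphisms $G$ and $D$, this is the map $b\mapsto G(b)1$, resp.\ $b\mapsto D(b)0$, used in \cite{DMP}.

By \eqref{E_conj}, we have $\varphi(y_jy_{j+1}\cdots)=q\,\varphi_L(y_jy_{j+1}\cdots)$. Hence an occurrence $i$ of $w$ in $\yy$ gives the occurrence $c_i$ of $\Phi(w)$ in $\varphi(\yy)$. This occurrence is preceded by the last letter of $\varphi(y_{i-1})$ and followed by the first letter of $\varphi_L(y_{i+|w|})$. We record three consequences.

\begin{obs}\label{O_basic}\leavevmode
\begin{enumerate}
\item The map $\Phi$ preserves right special factors and bispecial factors of $\LL(\varphi)$.
\item If $00$ or $11$ belongs to $\LL(\varphi)$, then $\varphi$ is aperiodic.
\item Let $[i,j)$, where $-\infty\le i\le0\le j\le+\infty$, be the largest interval of this form on which $\yy$ and $\yy'$ agree. Then the largest such interval for $\varphi(\yy)$ and $\varphi(\yy')$ is $[c_i,c_j+|q|)$.
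\end{enumerate}
\end{obs}

For Item 2, note that some letter $a$ is right special, so the words $\Phi^n(a)$ are right special factors of unbounded length. In the rest of the section, $\varphi$ is aperiodic and $K$ is the constant from Theorem~\ref{T_Mosse}.

\begin{lem}\label{L_sync}\leavevmode
\begin{enumerate}
\item Let $w\in\LL(\varphi)$ and $|w|\ge2K$. Then $\rho(\Phi(w))=\rho(w)/\lambda$, and $\varphi$ maps the return words to $w$ bijectively onto the return words to $\Phi(w)$.
\item Every sufficiently long bispecial factor $b$ equals $\Phi(w)$ for a unique bispecial factor $w$. Moreover, $2K\le|w|<|b|$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Choose $\yy\in X_\varphi$ in which $w$ occupies the positions $[-K,|w|-K)$. The corresponding occurrence of $\Phi(w)$ in $\varphi(\yy)$ extends at least $K$ letters to both sides of the cutting point $0$. Consider any occurrence of $\Phi(w)$ in $\varphi(\yy')$, where $\yy'\in X_\varphi$. By Theorem~\ref{T_Mosse}, it has a cutting point at the same place, and we may shift $\yy'$ so that this point is $0$. Then $\varphi(\yy)$ and $\varphi(\yy')$ agree on $[c_{-K},c_{|w|-K}+|q|)$. By Item 3 of Observation~\ref{O_basic}, $\yy$ and $\yy'$ agree on $[-K,|w|-K)$.

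Thus the occurrences of $\Phi(w)$ in $\varphi(\yy')$ are exactly the cutting points which correspond to the occurrences of $w$ in $\yy'$. Both claims follow, since $\varphi$ is injective and stretches long factors asymptotically by $\lambda$.

2. Both letters extend $b$ to the left and both extend it to the right. Hence the language contains $0ba$ and $1ba'$ with $a\neq a'$. Take occurrences of these two words in $\varphi(\yy)$ and $\varphi(\yy')$. If $b$ is long, the first occurrence of $b$ has a cutting point at distance at least $K$ from both ends. By Theorem~\ref{T_Mosse}, the second one has a cutting point at the same place. Shift $\yy$ and $\yy'$ so that both points are $0$.

The largest interval around $0$ on which $\varphi(\yy)$ and $\varphi(\yy')$ agree now carries exactly $b$. By Item 3 of Observation~\ref{O_basic}, $b=\Phi(w)$ for $w=y_i\cdots y_{j-1}$, where $y_{i-1}\ne y'_{i-1}$ and $y_j\ne y'_j$. So $w$ is bispecial. It is unique because $\varphi$ is injective. Finally, $|w|\to\infty$ and $|b|/|w|\to\lambda>1$ as $|b|\to\infty$.
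\end{proof}

For $t>0$, we put
$$P_t=\{(w,r): w \text{ is a bispecial factor},\ \rho(w)=t,\ r\text{ is a return word to } w\}.$$
These sets are determined by the language alone. This is what will allow us to compare two morphisms.

\begin{coro}\label{C_bijection}\leavevmode
\begin{enumerate}
\item Each set $P_t$ is finite. The set $\{t: P_t\ne\emptyset\}$ has arbitrarily small elements and is covered by finitely many geometric progressions with the ratio $1/\lambda$.
\item For all sufficiently small $t$, the map $\widehat\varphi(w,r)=(\Phi(w),\varphi(r))$ is a bijection $P_t\to P_{t/\lambda}$.
\end{enumerate}
\end{coro}

\begin{proof}
By Item 2 of Lemma~\ref{L_sync}, the long bispecial factors lie in finitely many orbits $\{\Phi^n(w):n\in\N\}$ with $|w|\ge2K$. Along an orbit, the frequency is divided by $\lambda$ at each step. This gives Item 1. Every factor has a positive frequency, so all factors of a sufficiently small frequency are long. Hence Item 2 follows from Lemma~\ref{L_sync}.
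\end{proof}

\section{Binary morphisms with the same language}\label{S_rigid}

Two morphisms with a common language act on the same finite sets $P_t$. We show that this forces their powers to agree on many words.

\begin{prop}\label{P_agree}
Let $\varphi$ and $\psi$ be primitive binary morphisms with the same aperiodic language. There are $m,n\ge1$ and a bispecial factor $w$ such that $\lambda_\varphi^m=\lambda_\psi^n$ and
$$\varphi_R^m(r)=\psi_R^n(r)\qquad\text{for every return word $r$ to $w$.}$$
\end{prop}

\begin{proof}
We may assume $\varphi=\varphi_R$ and $\psi=\psi_R$. Take a small $t$ with $P_t\ne\emptyset$. By Corollary~\ref{C_bijection} for $\psi$, all the sets $P_{t/\lambda_\psi^j}$, $j\in\N$, are non-empty. By the same corollary for $\varphi$, two of the numbers $t/\lambda_\psi^j$ lie in one progression with the ratio $1/\lambda_\varphi$. Hence some positive powers of $\lambda_\varphi$ and $\lambda_\psi$ coincide. After passing to these powers of the morphisms, we may assume $\lambda_\varphi=\lambda_\psi=\lambda$.

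Choose again a sufficiently small $t$ with $P_t\neq\emptyset$. For every $j$, both $\widehat\varphi^{\,j}$ and $\widehat\psi^{\,j}$ are bijections $P_t\to P_{t/\lambda^j}$. So $\pi_j=\widehat\varphi^{\,-j}\widehat\psi^{\,j}$ is a permutation of the finite set $P_t$, and $\pi_i=\pi_j$ for some $i<j$. Applying $\widehat\varphi^{\,j}$ to this equality, we obtain
$$\widehat\varphi^{\,j-i}\,\widehat\psi^{\,i}=\widehat\psi^{\,j-i}\,\widehat\psi^{\,i}\qquad\text{on } P_t .$$
Thus $\widehat\varphi^{\,j-i}$ and $\widehat\psi^{\,j-i}$ coincide on the non-empty set $P_{t/\lambda^i}$. It remains to compare the second components.
\end{proof}

\begin{thm}\label{T_rigid}
Let $\varphi$ and $\psi$ be primitive binary morphisms with the same aperiodic language $\LL$. Then at least one of the following statements holds:
\begin{enumerate}
\item $\varphi^m\sim\psi^n$ for some $m,n\ge1$;
\item there are letters $a\ne b$ and $i\ge1$ such that each word of $\LL$ is a factor of a word from $\{a^ib,ba^i\}^*$.
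\end{enumerate}
\end{thm}

\begin{proof}
Take $m$, $n$, and $w$ from Proposition~\ref{P_agree}. Every sequence in $X_\varphi$ is a concatenation of return words to $w$. Since it is not periodic, two of these return words do not commute. If $\varphi_R^m\ne\psi_R^n$, then by Theorem~\ref{T_Holub} all return words to $w$ lie in a set $\{a^ib,ba^i\}^*$.
\end{proof}

For uniform morphisms, the first statement always holds, and we can control the exponents.

\begin{lem}\label{L_uniform}
Let $\varphi$ and $\psi$ be uniform primitive binary morphisms with the same aperiodic language. Then $\varphi^m\sim\psi^n$ for some $m,n\ge1$. If $|\varphi(0)|=|\psi(0)|$, then $\varphi^2\sim\psi^2$.
\end{lem}

\begin{proof}
Put $f=\varphi_R$ and $g=\psi_R$. The morphisms $f^m$ and $g^n$ from Proposition~\ref{P_agree} are uniform of the same length $\lambda_\varphi^m=\lambda_\psi^n$. Each letter occurs in a word on which they agree. Therefore $f^m=g^n$.

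Let $|f(0)|=|g(0)|=\ell$. Then $m=n$, and after replacing $n$ by a multiple, we may assume that $f^{n-2}(0)$ contains both letters. Cutting $f^n(0)=g^n(0)$ into blocks of length $\ell$, we get $\{f(0),f(1)\}=\{g(0),g(1)\}$. So $g=f$ or $g=fE$.

In the latter case, the injectivity of $f$ gives $f^{n-1}=Eg^{n-1}$. Cutting into blocks once more, we get $\{f(0),f(1)\}=\{Ef(0),Ef(1)\}$. As $f(0)\ne Ef(0)$, this means $fE=Ef$. Hence $g^2=f^2$.
\end{proof}

\section{The Thue--Morse morphism and three classes of morphisms}\label{S_classes}

For $i=1$, the blocks in Theorem~\ref{T_rigid} are the images of letters under the Thue--Morse morphism $T:0\mapsto01,\ 1\mapsto10$. We will use two properties of $T$. First, $\Theta T=TR$, so $T$ maps palindromes to antipalindromes. Second, the factors $00$ and $11$ occur in a word $T(v)$ only at odd positions.

\begin{defi}\label{D_classes}
The class $\A_1$ consists of the morphisms
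$$0\mapsto ps,\qquad 1\mapsto\Theta(p)s,$$
where $p\neq\varepsilon$ and $s$ is an antipalindrome. Next, for $w\ne\varepsilon$, $z\in\{\varepsilon,0,1\}$, and $k,h\in\N$, put
\begin{equation}\label{E_g}
x=wz,\qquad y=\overline wz,\qquad g(0)=(xy)^kx,\qquad g(1)=(yx)^hy .
\end{equation}
The morphism $Tg$ belongs to the class $\A_2$ if $z=\varepsilon$, and to the class $\A_3$ if $z$ is a letter.
\end{defi}

The classes $\A_1$ and $\A_2$ are those of \cite{AMP}. The morphism $Tg$ is always primitive. If $w=\overline w$, then $x=y$ and its language is periodic. If $w\ne\overline w$, then $Tg$ is acyclic and $T(w)$ contains $00$ or $11$. So $Tg$ is aperiodic by Observation~\ref{O_basic}.

A morphism $Tg$ need not be uniform, but $gT$ always is. The next lemma lets us pass from one to the other.

\begin{lem}\label{L_transfer}
Let $g$ be any binary morphism such that $\varphi=Tg$ is aperiodic. Then $\sigma=gT$ is uniform, primitive, and aperiodic, and $\LL(\varphi)$ is the set of factors of the words from $T(\LL(\sigma))$. For a word $v$ containing both letters,
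$$v\in\LL(\sigma)\iff T(v)\in\LL(\varphi).$$
In particular, the two languages determine each other, and if $\LL(\varphi)$ is closed under $\Theta$, then $\LL(\sigma)$ is closed under $R$.
\end{lem}

\begin{proof}
The words $\sigma(0)=g(01)$ and $\sigma(1)=g(10)$ have the same length. They contain both letters because $\varphi$ is acyclic. The description of $\LL(\varphi)$ follows from $T\sigma^n=\varphi^nT$, and it implies that $\sigma$ is aperiodic.

Let $v$ contain both letters and let $T(v)$ occur in $T(v')$, where $v'\in\LL(\sigma)$. Since $T(v)$ contains $00$ or $11$, it occurs at an even position. Thus $v$ is a factor of $v'$. The last claim follows from $\Theta T=TR$, as all long words of $\LL(\sigma)$ contain both letters.
\end{proof}

The following statement is due to \cite{La08} for $\A_1$ and to \cite{AMP} for $\A_2$.

\begin{prop}\label{P_sufficient}
Every primitive morphism from $\A_1$ and every aperiodic morphism from $\A_2\cup\A_3$ is antipalindromic.
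\end{prop}

\begin{proof}
For $\varphi\in\A_1$, we have $\Theta(s\varphi(v))=s\varphi(\Theta(v))$. If $v\in\LL(\varphi)$, then $s\varphi(v)\in\LL(\varphi)$, since $v$ can be extended to the left. Iterating $v\mapsto s\varphi(v)$ from $v=01$ gives infinitely many antipalindromes.

Let $\varphi=Tg$ with $g$ as in \eqref{E_g}, and let $\sigma=gT$. Then
\begin{equation}\label{E_sigma}
\sigma(0)=(wz\overline wz)^{k+h+1},\qquad \sigma(1)=(\overline wzwz)^{k+h+1}.
\end{equation}
The words $z\sigma(0)$ and $z\sigma(1)$ are palindromes, hence $R(z\sigma(v))=z\sigma(\overline v)$. As above, the map $v\mapsto z\sigma(v)$ produces infinitely many palindromes in $\LL(\sigma)$. Their images under $T$ are antipalindromes in $\LL(\varphi)$.
\end{proof}

\section{The classification of antipalindromic morphisms}\label{S_main}

We prepare the converse of Proposition~\ref{P_sufficient} by three lemmas. The first one is essentially known, see \cite{AMP,LP}.

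\begin{lem}\label{L_centre}
Let $\vartheta\in\{R,\Theta\}$ and let $f$ be an acyclic binary morphism with $f\sim\vartheta f\vartheta$. Then there are $f'\sim f$ and a word $z=\vartheta(z)$ with $|z|\le1$ such that
$$\vartheta(zf'(a))=zf'(\vartheta(a))\qquad\text{for } a\in\{0,1\}.$$
In particular, if $\vartheta=\Theta$, then $z=\varepsilon$ and $f'\in\A_1$.
\end{lem}

\begin{proof}
The morphism $\vartheta f_L\vartheta$ is conjugate to $f$ and its images end with distinct letters. So it equals $f_R$, and likewise $\vartheta f_R\vartheta=f_L$. Applying $\vartheta$ to \eqref{E_conj}, we see that $\vartheta(q)$ satisfies \eqref{E_conj} too. Hence $\vartheta(q)=q$ and
\begin{equation}\label{E_sym}
\vartheta(f_R(a)q)=q\,f_L(\vartheta(a))=f_R(\vartheta(a))\,q .
\end{equation}
Write $q=uz\vartheta(u)$ with $|z|\le1$. By \eqref{E_conj}, $uz$ is a prefix of $f_R(a)uz$. So the equation $f_R(a)uz=uzf'(a)$ defines a conjugate $f'$ of $f$. Now $f_R(a)q=u\,zf'(a)\,\vartheta(u)$, and the claim follows from \eqref{E_sym}.
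\end{proof}

\begin{lem}\label{L_factorT}
Let $\varphi$ be an aperiodic primitive binary morphism. Assume that $\LL(\varphi)$ is closed under $\Theta$ and that each of its words is a factor of a word from $\{01,10\}^*$. Then $\varphi\sim Tg$ for some morphism $g$.
\end{lem}

\begin{proof}
By aperiodicity and the closure under $\Theta$, the language contains $00$, $01$, $10$, and $11$. Both letters have the frequency $\frac12$. As the frequencies form an eigenvector, $\varphi(01)$ contains equally many zeros and ones. So $|\varphi(0)|$ and $|\varphi(1)|$ have the same parity.

Suppose that both lengths are odd. For large $n$, the word $\varphi^n(0)$ has an odd length and contains $00$. Then $\varphi^n(00)$ contains two occurrences of $00$ at an odd distance, which is impossible. Thus both lengths are even.

Take $v\in\LL(\varphi)$ containing all four words of length $2$, and an occurrence of $\varphi(v)$ in some $T(v')$. If the occurrence is even, then $\varphi(0),\varphi(1)\in\{01,10\}^*$ and we are done. If it is odd, then for all letters $a,b$, the last letter of $\varphi(a)$ and the first letter of $\varphi(b)$ form a block $01$ or $10$. Hence $\varphi(0)$ and $\varphi(1)$ begin with the same letter. After we move it to the end, both images lie in $\{01,10\}^*$.
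\end{proof}

For $z=\varepsilon$, the next lemma is the known description of two conjugate palindromes, see \cite{GSS}.

\begin{lem}\label{L_equation}
Let $A,B,z$ be words such that $AB\neq BA$, $|z|\le1$, and both $zAB$ and $zBA$ are palindromes. Then $A=(xy)^kx$ and $B=(yx)^hy$, where $x=wz$ and $y=\overline wz$ for some $w\neq\varepsilon$ and $k,h\in\N$.
\end{lem}

\begin{proof}
Both $A$ and $B$ end with $z$. Let $\uu$ be the two-sided periodic sequence $\cdots ABAB\cdots$ in which $A$ starts at position $0$. Each of the two palindromes covers a full period of $\uu$. Therefore
$$u_i=u_{-1-|z|-i}\qquad\text{and}\qquad u_i=u_{2|A|-1-|z|-i}\qquad\text{for all } i\in\mathbb Z .$$
Consequently, $2|A|$ is a period of $\uu$. The least period $d$ divides $2|A|$ and $|AB|$. It does not divide $|A|$, since $A$ and $B$ do not commute. So $d$ is even, and for $u_0\cdots u_{d-1}=xy$ with $|x|=|y|$, we get $A=(xy)^kx$ and $B=(yx)^hy$.

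Write $x=wz$ and $y=w'z$. The first symmetry shows that $zxy=zwzw'z$ is a palindrome, hence $w'=\overline w$. Finally, $w\ne\varepsilon$ because $x\ne y$.
\end{proof}

\begin{thm}\label{T_main}
For an aperiodic primitive binary morphism $\varphi$, the following statements are equivalent:
\begin{enumerate}
\item $\LL(\varphi)$ contains infinitely many antipalindromes;
\item $\LL(\varphi)$ is closed under $\Theta$;
\item $\varphi^2$ is conjugate to a morphism from $\A_1\cup\A_2\cup\A_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Item 3 implies Item 1 by Proposition~\ref{P_sufficient}. Item 1 implies Item 2, because by uniform recurrence each factor occurs in a long antipalindrome.

Assume Item 2. The morphism $\psi=\Theta\varphi\Theta$ is primitive, $\LL(\psi)=\Theta(\LL(\varphi))=\LL(\varphi)$, and $\lambda_\psi=\lambda_\varphi$. We discuss the two cases of Theorem~\ref{T_rigid}.

\medskip
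(i) Let $\varphi^m\sim\psi^n$. Comparing the eigenvalues gives $m=n$. Hence
$$|\varphi^n(0)|=|\psi^n(0)|=|\varphi^n(1)| .$$
So $(1,1)$ is a positive left eigenvector of the matrix of $\varphi^n$. By the Perron--Frobenius theorem, it is also a left eigenvector of the matrix of $\varphi$. Thus $\varphi$ and $\psi$ are uniform of the same length. Lemma~\ref{L_uniform} gives $\varphi^2\sim\psi^2=\Theta\varphi^2\Theta$, and by Lemma~\ref{L_centre}, $\varphi^2$ has a conjugate in $\A_1$.

\medskip
(ii) Let the words of $\LL(\varphi)$ be factors of words from $\{a^ib,ba^i\}^*$. Then $\rho(b)=\frac1{i+1}$. The closure under $\Theta$ forces $\rho(0)=\rho(1)$, so $i=1$. By Lemma~\ref{L_factorT}, we may assume $\varphi=Tg$.

By Lemma~\ref{L_transfer}, the uniform morphisms $\sigma=gT$ and $R\sigma R$ have the same aperiodic language. Lemma~\ref{L_uniform} gives $\sigma^2\sim R\sigma^2R$. By Lemma~\ref{L_centre}, there are $\sigma'\sim\sigma^2$ and $z$ with $|z|\le1$ such that $z\sigma'(0)$ and $z\sigma'(1)$ are palindromes.

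Put $g_2=gTg$, so that $\varphi^2=Tg_2$ and $\sigma^2=g_2T$. For any morphism $f$, the two images under $fT$ have a common first (last) letter exactly when the two images under $f$ do. Hence every move of a letter in $fT$ comes from a move in $f$. It follows that $\sigma'=g'T$ for some $g'\sim g_2$.

The words $A=g'(0)$ and $B=g'(1)$ satisfy $AB=\sigma'(0)\ne\sigma'(1)=BA$. By Lemma~\ref{L_equation}, $g'$ has the form \eqref{E_g}. Thus $\varphi^2\sim Tg'\in\A_2\cup\A_3$.
\end{proof}

\section{Antipalindromic languages outside the classes $\A_1$ and $\A_2$}\label{S_new}

Different morphisms may generate the same language, so we still have to decide when $\A_3$ brings something new. The parity of the conjugacy word separates it from $\A_2$.

\begin{lem}\label{L_parity}
Let $\sigma$ be given by \eqref{E_sigma}, where $w\ne\overline w$. For every $n\ge1$, the length of the conjugacy word of $\sigma^n$ has the same parity as $|z|$.
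\end{lem}

\begin{proof}
Put $Z_0=\varepsilon$ and $Z_{n+1}=z\sigma(Z_n)$. The images of letters under $\sigma$ have an even length, so $|Z_n|\equiv|z|\pmod 2$ for $n\ge1$. From $R(z\sigma(v))=z\sigma(\overline v)$, we get by induction $R(Z_n\sigma^n(v))=Z_n\sigma^n(\overline v)$.

Hence the distinct words $Z_n\sigma^n(01)$ and $Z_n\sigma^n(10)$ are reversals of each other. Their longest common prefix and their longest common suffix therefore have the same length $\ell$. By \eqref{E_q}, the conjugacy word of $\sigma^n$ has the length $2\ell-|Z_n|$.
\end{proof}

\begin{thm}\label{T_new}
Let $\varphi\in\A_3$ have the parameters $w,z,k,h$, where $w\neq\overline w$. Then $\LL(\varphi)$ is the language of a primitive morphism from $\A_1\cup\A_2$ if and only if $k+h$ is even.
\end{thm}

\begin{proof}
Write $\varphi=Tg$ and $\sigma=gT$. By \eqref{E_sigma} and Lemma~\ref{L_transfer}, the language depends on $k$ and $h$ only through their sum. If the sum is even, we may assume $k=h$. For $v=(wz\overline wz)^kw$, we then have $\varphi(0)=T(v)T(z)$ and $\varphi(1)=\Theta(T(v))T(z)$. So $\varphi\in\A_1$.

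Let $k+h$ be odd, and suppose that a primitive morphism $f\in\A_1\cup\A_2$ has the language $\LL(\varphi)$. By Lemma~\ref{L_factorT}, $f\sim Tg'$ for some $g'$. If $f\in\A_2$, we take $g'$ from Definition~\ref{D_classes}. By Lemma~\ref{L_transfer}, the uniform morphisms $\tau=g'T$ and $\sigma$ have the same language. Lemma~\ref{L_uniform} gives $\tau^m\sim\sigma^n$ for some $m,n\ge1$.
\begin{itemize}
\item Let $f\in\A_2$. By Lemma~\ref{L_parity}, the conjugacy word of $\tau^m$ has an even length and that of $\sigma^n$ has an odd length. But conjugate morphisms have the same conjugacy word.
\item Let $f\in\A_1$. Then $g'$ is uniform, so the words $C=\tau^{m-1}g'(0)$ and $D=\tau^{m-1}g'(1)$ have the same length. We have $\tau^m(0)=CD$ and $\tau^m(1)=DC$. Since $k+h+1$ is even, $\sigma^n(0)$ is a square, and so is its cyclic shift $CD$. Thus $C=D$ and $\tau^m(0)=\tau^m(1)$, which contradicts aperiodicity.\qedhere
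\end{itemize}
\end{proof}

By Theorems~\ref{T_main} and~\ref{T_new}, the aperiodic languages missed by the conjecture from \cite{AMP} are exactly the languages of the morphisms from $\A_3$ with $w\ne\overline w$ and $k+h$ odd.

\begin{exam}
Take $w=01$, $z=0$, $k=1$, and $h=0$. Then $g(0)=010\,100\,010$, $g(1)=100$, and $Tg$ is the morphism \eqref{E_example}. The morphism $\sigma=gT$ satisfies
$$0\sigma(0)=0010100010100,\qquad 0\sigma(1)=0100010100010,$$
and both these words are palindromes. So $Tg$ is antipalindromic. As $k+h$ is odd, no power of $Tg$ has a conjugate in $\A_1\cup\A_2$.
\end{exam}

\section{The palindromic length of images of antipalindromic sequences}\label{S_PL}

In this section, morphisms may act between arbitrary finite alphabets. A morphism belongs to the \emph{class $\PP$} if it has the form $a\mapsto pq_a$, where $p$ and all $q_a$ are palindromes. A sequence is \emph{primitive morphic} if it is a morphic image of a fixed point of a primitive morphism. The morphic version of the class $\PP$ conjecture \cite{HVZ,LP} asserts that every palindromic primitive morphic sequence has the same factors as a sequence
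\begin{equation}\label{E_V3}
f(\uu),\quad\text{where $\uu=g(\uu)$, $g$ is primitive, and $f,g$ have conjugates in $\PP$.}
\end{equation}

We refute it using the \emph{palindromic length} $\PL(v)$, i.e., the least number of palindromes whose concatenation is $v$. For $f$ equal to the identity, the following bound is due to Ambro\v z, Kadlec, Mas\'akov\'a, and Pelantov\'a \cite{AKMP}.

\begin{lem}\label{L_log}
The factors $v$ of a sequence \eqref{E_V3} satisfy $\PL(v)=O(\log|v|)$ as $|v|\to\infty$.
\end{lem}

\begin{proof}
Call a word \emph{symmetric} if it is a cyclic shift of its reversal. Such a word is a product of two palindromes, since $\overline{xy}=yx$ implies $\overline x=x$ and $\overline y=y$. A morphism $e\in\PP$ satisfies $p\,\overline{e(v)}=e(\overline v)\,p$, so it preserves symmetric words. The same holds for its conjugates. Hence all the words $fg^j(a)$ are symmetric. If $\uu$ is over one letter $a$, then all the words $f(a^j)$ are symmetric and $\PL$ is bounded. So assume that there are at least two letters.

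Let $C$ bound the lengths of the images of letters under $f$ and $g$. By induction on $j$, each prefix and each suffix of $fg^j(a)$ has the palindromic length at most $2Cj+C$. The lengths $|fg^j(a)|$ grow exponentially, so $v$ is a factor of some $fg^j(ab)$ with $j=O(\log|v|)$. Then either $|v|\le C$, or for some $i\le j$ the word $v$ consists of a suffix of a word $fg^i(c)$, at most $C$ whole words of this form, and a prefix of another one. Thus $\PL(v)=O(j+1)$.
\end{proof}

Fix $N\ge6$ and consider the morphisms
$$\chi:\ \begin{cases}0\mapsto 0\,11\,0^N1\\ 1\mapsto 0\,1^N00\,1\end{cases}
\qquad\text{and}\qquad
\eta:\ \begin{cases}0\mapsto 010110\\ 1\mapsto 011010.\end{cases}$$
They satisfy $\Theta\chi=\chi\Theta$ and $R\eta=\eta\Theta$. In particular, $\chi\in\A_1$ and $\eta$ maps antipalindromes to palindromes. We call a position in a finite word \emph{bare} if no antipalindromic factor of this word covers it.

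\begin{lem}\label{L_bare}
The word $\chi^n(0)$ has at least $(N-4)^n$ bare positions.
\end{lem}

\begin{proof}
The only position of the word $0$ is bare. Let $i$ be a bare position of a word $v$. In the block $\chi(v_i)$ of $\chi(v)$, mark the positions of the run of length $N$, except for its first two and last two. It suffices to show that these $N-4$ positions are bare in $\chi(v)$.

Suppose that an antipalindrome covers a marked position. Its centre lies between two distinct letters. Every block begins with $0$ and ends with $1$, so no run crosses a boundary of blocks. Inside a block, two adjacent runs have distinct lengths and the shorter one has length at most $2$. An antipalindrome centred between them extends at most two letters to each side, so it reaches no marked position. Hence the centre is a boundary of blocks.

The reflection about the centre sends the $i$-th block to some $i'$-th block. The marked positions of $\chi(0)$ are $5,\ldots,N$, and those of $\chi(1)$ are $3,\ldots,N-2$. The reflection exchanges these two ranges. At all positions $3,\ldots,N$, the block $\chi(a)$ carries the letter $a$. Therefore $v_{i'}\ne v_i$.

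The blocks strictly between these two are covered entirely and form an antipalindrome. Since $\chi$ is injective and commutes with $\Theta$, the letters of $v$ strictly between $i$ and $i'$ form an antipalindrome as well. Adding $v_i$ and $v_{i'}$ gives an antipalindrome which covers $i$, a contradiction.
\end{proof}

\begin{thm}\label{T_PL}
Let $\vv$ be the image under $\eta$ of the fixed point of $\chi$. Then $\vv$ is a binary palindromic primitive morphic sequence. For every $n\in\N$, its prefix of length $6(N+4)^n$ has the palindromic length greater than $(N-4)^n$. Consequently, no sequence \eqref{E_V3} has the same factors as $\vv$.
\end{thm}

\begin{proof}
The morphism $\chi$ is primitive, and it is antipalindromic by Proposition~\ref{P_sufficient}. So $\vv$ is palindromic. The prefix in question is $\eta(v)$, where $v=\chi^n(0)$.

Suppose that a palindromic factor of $\eta(v)$ contains the whole block $\eta(v_i)$. The mirror image of this block has length $6$ and does not contain $00$. Since $00$ occurs across every boundary of blocks, the mirror image is again a block. Thus the reflection maps blocks to blocks. The blocks from $\eta(v_i)$ to its mirror image form a palindrome $\eta(v')$, where $v'$ is a factor of $v$ covering $i$. From $R\eta=\eta\Theta$ and the injectivity of $\eta$, we see that $v'$ is an antipalindrome. Hence $i$ is not bare.

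It follows that every factorization of $\eta(v)$ into palindromes has a cut strictly inside each block $\eta(v_i)$ with $i$ bare. Lemma~\ref{L_bare} gives $\PL(\eta(v))>(N-4)^n$. The last claim follows from Lemma~\ref{L_log}.
\end{proof}

\begin{exam}
For $N=6$, we have $\chi(0)=0110000001$ and $\chi(1)=0111111001$. The prefix of $\vv$ of length $6\cdot10^n$ needs more than $2^n$ palindromes. For general $N$, infinitely many prefixes $u$ of $\vv$ satisfy $\PL(u)>(|u|/6)^\gamma$, where
$$\gamma=\frac{\log(N-4)}{\log(N+4)} .$$
This exponent tends to $1$ as $N\to\infty$.
\end{exam}

\end{document}
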